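# Quantum Teichmüller spaces and sums of quadratic forms.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Fock's quantisation theorem for the Teichmüller space of a surface with holes. It covers all $\hbar>0$ and all three-valent graphs. We replace each self-adjoint operator by the quadratic form of its exponential, and the classical proof of the pentagon relation then carries over unchanged. The only analysis needed is a comparison of three weights on a strip. Faddeev's pentagon identity follows as a by-product.

## 1. Introduction.

The aim of the paper is to prove in a simple way the quantisation theorem stated in [F, §7.2]. The theorem deforms the algebra of functions on the Teichmüller space compatibly with all changes of graph coordinates. It yields projective unitary representations of the mapping class group and a symmetry $\hbar\leftrightarrow1/\hbar$. We formulate it at the end of section 3.

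The difficult point is that five flips in a pentagon compose to the identity. Classically this is the periodicity of the recurrence $x_{n+1}=-x_{n-1}+\log(1+e^{x_n})$. Two steps of it give
$$e^{x_3}=e^{-x_0}+e^{-x_1}+e^{-x_0-x_1}.$$
The right hand side is symmetric in $x_0,x_1$, so two steps backwards give the same answer, and $x_3=x_{-2}$.

A similar computation in a quantum torus is the basis of the argument of Chekhov and Fock [CF]. It is not enough, because different self-adjoint operators can agree on a dense subspace, and Goncharov [G] pointed out that the argument in [CF] is incomplete. What is needed is equivalent to the pentagon identity for Faddeev's quantum dilogarithm [Fa1], which also underlies Kashaev's independent quantisation [K].

Several proofs of that identity are known. Woronowicz [W] obtains it within his theory of the quantum exponential function. Faddeev, Kashaev and Volkov [FKV] reduce it to an integral analogue of Ramanujan's summation formula (see also [Fa2]). Goncharov [G] builds a Schwartz space for the quantum tori of $\hbar$ and $1/\hbar$ together, proves a density theorem for it, treats irrational $\hbar$, and concludes by continuity.

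We use none of this. We show that the displayed formula holds literally for operators, once its terms are read as quadratic forms with values in $[0,\infty]$. Such a form determines its operator, so no question about cores or self-adjoint extensions arises.

Sums of forms were brought into quantum cluster theory by De Commer, Schrader, Shapiro and Voigt [DSSV] (see also [DJM]). Our addition formula (10) is the version for forms of a known conjugation property of the quantum dilogarithm (cf. [W], [R], [DSSV]). We claim no novelty for its statement, and we prove it directly. Splitting a flip into a linear map and a conjugation is also standard [FG]. What we believe to be new is the observation that (10) alone implies the pentagon relation.

We quote only textbook analysis and the classical topological description of the relations between flips, on which the earlier treatments rely as well. No property of the quantum dilogarithm is assumed.

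## 2. Graphs and surfaces.

Let $S$ be a connected oriented surface of genus $g$ with $s\ge1$ holes, where $2g-2+s>0$. A three-valent fat graph of $S$ is dual to a triangulation with vertices at the holes. We work with the triangulation, up to isotopy, and denote it by $\Gamma$. Its set of edges $E(\Gamma)$ has $6g-6+3s$ elements. Loops, multiple edges and triangles with two sides glued together are allowed. The sides of a triangle are listed in the cyclic order given by the orientation.

**Flips.** Let an edge $e$ separate two distinct triangles $(e,a,b)$ and $(e,c,d)$. The flip $\Gamma\to\Gamma'$ replaces them by $(e',b,c)$ and $(e',d,a)$. Some of $a,b,c,d$ may coincide. For an edge $\alpha\ne e$, let $p_\alpha$ be the number of times it occurs in the list $a,c$, and $m_\alpha$ the number of times it occurs in the list $b,d$. The coordinates of [F] on the Teichmüller space $\mathcal T^H(S)$ change by
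$$z'_{e'}=-z_e,\qquad z'_\alpha=z_\alpha+p_\alpha\log(1+e^{z_e})-m_\alpha\log(1+e^{-z_e}).\tag{1}$$

**Relations between flips.** We use the following theorem ([H], [P]; see [FST, Proposition 3.8 and Theorem 3.10] or [CF, Theorem 1]).

*Any two triangulations are joined by a sequence of flips. Any closed sequence can be reduced to the empty one by inserting and deleting cycles of three kinds:*

- *a flip followed by the reverse flip;*
- *the square of flips in two edges which bound no common triangle;*
- *the five flips of the diagonals of a pentagon made of three distinct triangles.*

(For the sphere with three holes the flips form a tree with four vertices, so only the first kind occurs.)

**The Weil–Petersson bracket.** Let $V_\Gamma$ be the real vector space with basis $E(\Gamma)$, that is, the space of linear functions of the coordinates. Write $v=\sum v_\alpha\alpha$, and let $\alpha^*$ be the dual basis. The Weil–Petersson bracket of [F] is the skew form
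$$\varepsilon=\sum_{\text{triangles }(\alpha_1,\alpha_2,\alpha_3)}\bigl(\alpha_1^*\wedge\alpha_2^*+\alpha_2^*\wedge\alpha_3^*+\alpha_3^*\wedge\alpha_1^*\bigr).$$
Its overall sign is a convention: reversing it replaces every Hilbert space below by its complex conjugate. For a flip we have $\varepsilon(e,\alpha)=p_\alpha-m_\alpha$, and we define a linear isomorphism
$$\mu:V_{\Gamma'}\to V_\Gamma,\qquad \mu e'=-e,\qquad\mu\alpha=\alpha+m_\alpha e.$$
For a hole $\gamma$, let $P_\gamma\in V_\Gamma$ be the sum of all edges, each counted as many times as it has ends at $\gamma$. These objects have the following properties.

**1.** The map $\mu$ preserves $\varepsilon$.

**2.** The vectors $P_\gamma$ form a basis of $\ker\varepsilon$, and $\mu P_\gamma=P_\gamma$.

*Proof of 1.* Omit the stars. Pulling back by $\mu$ is the substitution $e\mapsto-e'+b+d$. It turns the contribution $e\wedge(a-b+c-d)+a\wedge b+c\wedge d$ of the two old triangles into $e'\wedge(b-c+d-a)+b\wedge c+d\wedge a$, which is the contribution of the new ones. The other triangles do not involve $e$.

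*Proof of 2.* Given $v$, there is a unique way to put numbers in the three corners of each triangle so that the coefficient of each side is the sum of the numbers at its ends. For any edge $\alpha$, let $u,w$ be the numbers at its ends on one side, and $u',w'$ the numbers at the same ends on the other side. Then
$$u+w=u'+w',\qquad \varepsilon(\alpha,v)=\pm\bigl((u-w)-(u'-w')\bigr).$$
So $v\in\ker\varepsilon$ exactly when all corners at each hole $\gamma$ carry the same number $c_\gamma$. This means $v=\sum c_\gamma P_\gamma$, with the $c_\gamma$ determined by $v$.

Finally, the pair $b,d$ and the pair $e,e'$ each have one end at every vertex of the quadrilateral. So the coefficients of $P_\gamma$ satisfy $v_b+v_d-v_{e'}=v_e$, which says that $\mu P_\gamma=P_\gamma$. ∎

## 3. Quantisation.

Fix $\hbar>0$ and put $h=2\pi\hbar$.

**Operators.** For self-adjoint $X,Y$ and real $k$, the relation $[X,Y]=ihk$ always stands for its Weyl form $e^{irX}e^{itY}=e^{-ihkrt}e^{itY}e^{irX}$. If $k\neq0$, the Stone–von Neumann theorem says that such a pair is a direct sum of copies of $X=x$, $Y=-ihk\,d/dx$ in $L^2(\mathbb R)$.

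For a smooth real function $\psi$, let $Y+\psi(X)$ be the self-adjoint generator of the unitary group
$$t\mapsto\exp\Bigl(i\int_0^t\psi(X+hk\tau)\,d\tau\Bigr)e^{itY}.$$
In the above model it is the closure of $-ihk\,d/dx+\psi(x)$ on $C_0^\infty(\mathbb R)$. The definition shows at once that $[X,Y+\psi(X)]=ihk$ and $Y+X=X+Y$, and that
$$(Y+\psi_1(X))+\psi_2(X)=Y+(\psi_1+\psi_2)(X),\qquad -(Y+\psi(X))=-Y-\psi(X).$$
It also gives, for a real primitive $\Psi$ of $\psi$,
$$e^{-i\Psi(X)/h}\,Y\,e^{i\Psi(X)/h}=Y+k\psi(X).\tag{2}$$

**The function $\phi$.** Following [F], put
$$\phi(z)=\phi^\hbar(z)=-\frac{\pi\hbar}{2}\int_{\operatorname{Im}p=\delta}\frac{e^{-ipz}\,dp}{\sinh(\pi p)\sinh(\pi\hbar p)},\qquad 0<\delta<\min(1,1/\hbar).$$
This function is holomorphic for $|\operatorname{Im}z|<\pi+h/2$. The substitution $p\mapsto-\bar p$ shows that it is real on the real axis. For real $x,\tau$ we have
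$$\phi(z)-\phi(-z)=z,\qquad\phi^{1/\hbar}(z/\hbar)=\phi^\hbar(z)/\hbar,\tag{3}$$
$$\phi(x+i\tau)-\max(x,0)\ \text{ is bounded for }|\tau|\le h/2,\tag{4}$$
$$\frac1h\int_{-h/2}^{h/2}\phi(x+i\tau)\,d\tau=\log(1+e^x).\tag{5}$$

Indeed, the first formula in (3) follows from $p\mapsto-p$ and the residue at $p=0$. The second follows by rescaling $p$.

On the contour $|e^{-ip(x+i\tau)}|=e^{\delta x+\tau\operatorname{Re}p}$, so $|\phi(x+i\tau)|\le Ce^{\delta x}$ for $|\tau|\le h/2$. This gives (4) for $x\le0$, and (3) gives it for $x\ge 0$.

Averaging over $\tau$ multiplies $e^{-ipx}$ by $\sinh(\pi\hbar p)/(\pi\hbar p)$. So the left hand side of (5) equals
$$-\frac12\int_{\operatorname{Im}p=\delta}\frac{e^{-ipx}\,dp}{p\sinh(\pi p)}.\tag{6}$$
For $x<0$ the residues at $p=i,2i,\dots$ give $\sum_{n\ge1}(-1)^{n-1}e^{nx}/n=\log(1+e^x)$. Both sides of (5) are analytic in $x$, so it holds for all $x$.

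The quantum dilogarithm is the function of modulus one
$$\Phi(x)=\exp\Bigl(-\frac ih\int_{-\infty}^x\phi(y)\,dy\Bigr).$$

**Definition.** A *Weyl system* on $\Gamma$ is a strongly continuous family of unitary operators $e^{iZ(v)}$, $v\in V_\Gamma$, such that
$$e^{iZ(v)}e^{iZ(w)}=e^{-ih\varepsilon(v,w)/2}\,e^{iZ(v+w)}.$$
Here $Z(v)$ is the self-adjoint generator of $t\mapsto e^{iZ(tv)}$. The system is determined by its values on any basis, for instance by the operators $Z_\alpha=Z(\alpha)$. These satisfy the relations $[Z_\alpha,Z_\beta]=2\pi i\hbar\,\varepsilon(\alpha,\beta)$ of [F].

The algebra with these relations has to be completed before one can take functions of its generators. We take for $\mathcal T^\hbar(\Gamma)$ the twisted group $C^*$-algebra of $V_\Gamma$. Its nondegenerate representations are exactly the Weyl systems, and bounded continuous functions of $Z(v)$ are multipliers of it. At $\hbar=0$ it is $C_0(\mathcal T^H(S))$.

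**Graph change.** Given a Weyl system $Z$ on $\Gamma$ and a flip in $e$, put
$$Z'(v)=\Phi(Z_e)\,Z(\mu v)\,\Phi(Z_e)^{-1},\qquad v\in V_{\Gamma'}.\tag{7}$$
This is a Weyl system on $\Gamma'$, since $\mu$ preserves $\varepsilon$. By (2) and (3),
$$Z'_{e'}=-Z_e,\qquad Z'_\alpha=Z_\alpha+p_\alpha\,\phi(Z_e)-m_\alpha\,\phi(-Z_e),\tag{8}$$
which is the rule of [F]. Formula (7) also defines a $*$-isomorphism $K(\Gamma,\Gamma'):\mathcal T^\hbar(\Gamma')\to\mathcal T^\hbar(\Gamma)$. It is the isomorphism induced by $\mu$, followed by conjugation by a unitary multiplier.

**Theorem.** *For every surface $S$ as above and every $\hbar>0$, the construction has the following properties.*

**1** (classical limit). *As $\hbar\to0$, the function $\phi^\hbar(x)$ tends locally uniformly to $\log(1+e^x)$. Thus (8) tends to (1).*

**2** (path independence). *The composition of the isomorphisms $K$ along a sequence of flips depends only on its first and last triangulations. Hence all the $\mathcal T^\hbar(\Gamma)$ are identified with one algebra $\mathcal T^\hbar(S)$, on which the mapping class group acts by $*$-automorphisms.*

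**3** (representations). *For any real numbers $l=(l_\gamma)$ assigned to the holes there is, up to equivalence, a unique irreducible representation $\pi_l$ of $\mathcal T^\hbar(S)$ with $Z(P_\gamma)=l_\gamma$. The mapping classes preserving $l$ have a unique projective unitary representation $T^\hbar_l$ in the same space such that*
$$T^\hbar_l(\theta)\,\pi_l(A)\,T^\hbar_l(\theta)^{-1}=\pi_l(\theta A),\qquad A\in\mathcal T^\hbar(S).\tag{9}$$

**4** (duality). *The substitution $Z^{1/\hbar}_\alpha=Z^\hbar_\alpha/\hbar$ commutes with flips. It gives an equivariant isomorphism $\mathcal T^{1/\hbar}(S)\cong\mathcal T^\hbar(S)$ and an equivalence $T^{1/\hbar}_{l/\hbar}\cong T^\hbar_l$.*

## 4. Sums of quadratic forms.

For a self-adjoint operator $X$, define a function on the whole Hilbert space by
$$Q[X](f)=\|e^{X/2}f\|^2\in[0,\infty],$$
with the value $\infty$ outside the domain of $e^{X/2}$. This is the closed quadratic form of $e^X$. It determines $e^X$ [RS, §VIII.6], and therefore $X$. We add such functions pointwise, and need two properties of them.

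**1** (addition formula). *If $[X,Y]=\pm ih$, then*
$$Q[Y+\phi(X)]=Q[Y]+Q[Y+X].\tag{10}$$

**2** (periodicity). *Let $X_n$, $n\in\mathbb Z$, be self-adjoint operators with $[X_n,X_{n+1}]=\pm ih$ and $X_{n+1}=-X_{n-1}+\phi(X_n)$. Then $X_{n+5}=X_n$.*

*Proof of the addition formula.* The forms are additive over direct sums, and complex conjugation exchanges the two signs. So we may take $X=x$ and $Y=-ih\,d/dx$ in $L^2(\mathbb R)$.

The Paley–Wiener theorem for a strip [PW, Ch. I] says the following. The value $Q[Y](f)$ is finite if and only if $f$ is the boundary value on $\mathbb R$ of a function $F$, holomorphic for $-h/2<\operatorname{Im}z<0$, with
$$\sup_{0<\sigma<h/2}\int|F(x-i\sigma)|^2dx<\infty.$$
In that case $F$ also has a boundary value on the lower line, and $Q[Y](f)=\int|F(x-ih/2)|^2dx$. We take boundary values in $L^2_{\rm loc}$. Then $f$ has at most one holomorphic extension: continue the difference of two extensions by zero across $\mathbb R$ and apply Morera's theorem.

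Let $\psi(z)$ be one of the three functions $0$, $z$, $\phi(z)$, and let $\Psi$ be a primitive which is real on $\mathbb R$. By (2),
$$Q[Y+\psi(X)](f)=Q[Y](e^{i\Psi/h}f).$$
The factor $e^{i\Psi/h}$ is holomorphic and nonzero on a neighbourhood of the closed strip. Its squared modulus at $x-i\sigma$ is
$$\rho_\psi(x,\sigma)=\exp\Bigl(\frac1h\int_{-\sigma}^{\sigma}\psi(x+i\tau)\,d\tau\Bigr).$$
Hence $Q[Y+\psi(X)](f)$ is finite if and only if $f$ has an extension $F$ with
$$\sup_{0<\sigma<h/2}\int\rho_\psi(x,\sigma)\,|F(x-i\sigma)|^2dx<\infty,$$
and then it equals $\int\rho_\psi(x,h/2)\,|F(x-ih/2)|^2dx$.

Now compare the three weights. We have $\rho_0=1$ and $\rho_z=e^{2\sigma x/h}$. By (4), the ratio $\rho_\phi/(\rho_0+\rho_z)$ lies between two positive constants on the whole strip. So the two sides of (10) are finite for the same $f$. By (5), on the line $\sigma=h/2$ we have exactly $\rho_\phi=1+e^x=\rho_0+\rho_z$. So the finite values agree. ∎

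*Proof of the periodicity.* We have
$$X_3=-X_1+\phi(X_2),\qquad X_2-X_1=(-X_0-X_1)+\phi(X_1).$$
Applying (10) to each of these gives
$$Q[X_3]=Q[-X_1]+Q[X_2-X_1]=Q[-X_1]+Q[-X_0-X_1]+Q[-X_0].$$
The recurrence can also be written as $X_{n-1}=-X_{n+1}+\phi(X_n)$. So the reversed sequence $X_{1-n}$ satisfies the same hypotheses. Reversal exchanges $X_0$ with $X_1$, which leaves the last sum unchanged, and it replaces $X_3$ by $X_{-2}$. Therefore $Q[X_3]=Q[X_{-2}]$, and $X_3=X_{-2}$. Shifting the index gives the general case. ∎

## 5. Proof of the theorem.

*Proof of the classical limit.* Take $\hbar\le1$ and $\delta=1/2$. On the contour, $\pi\hbar/\sinh(\pi\hbar p)$ tends to $1/p$ and is bounded in modulus by $\pi/(2|p|)$. By dominated convergence $\phi^\hbar(x)$ tends locally uniformly to the integral (6), which equals $\log(1+e^x)$.

*Proof of the path independence.* It suffices to show that each of the three cycles of section 2 returns every Weyl system to itself. Applied to a faithful representation, this shows that the corresponding product of isomorphisms $K$ is the identity.

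*The reverse flip* exchanges $p_\alpha$ with $m_\alpha$ and $Z_e$ with $-Z_e$. So it subtracts the terms which (8) added.

*The square.* If $e_1,e_2$ bound no common triangle, then $\varepsilon(e_1,e_2)=0$. Neither flip changes the quadrilateral or the operator of the other edge. In either order, the two flips amount to the linear map
$$e_j'\mapsto-e_j,\qquad\alpha\mapsto\alpha+m^{(1)}_\alpha e_1+m^{(2)}_\alpha e_2,$$
followed by conjugation by $\Phi(Z_{e_1})\Phi(Z_{e_2})=\Phi(Z_{e_2})\Phi(Z_{e_1})$.

*The pentagon.* Number its vertices modulo 5 in the positive direction, and let $\alpha_n$ be the diagonal joining $2n$ to $2n+3$. Let $\Gamma_n$ be the triangulation with diagonals $\alpha_n,\alpha_{n+1}$. The flip $\Gamma_n\to\Gamma_{n+1}$ replaces $\alpha_n$ by $\alpha_{n+2}$. In this flip $\alpha_{n+1}$ has $p=1$ and $m=0$, so $\varepsilon(\alpha_n,\alpha_{n+1})=1$.

Start with a Weyl system $Z^{(0)}$ on $\Gamma_0$ and flip in both directions. This gives systems $Z^{(n)}$ on $\Gamma_n$ for all $n\in\mathbb Z$. Put $X_n=Z^{(n)}(\alpha_n)$. By (8),
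$$Z^{(n)}(\alpha_{n+1})=-X_{n-1},\qquad X_{n+1}=-X_{n-1}+\phi(X_n).$$
The first formula also gives $[X_{n-1},X_n]=ih$. By the periodicity, $Z^{(5)}$ and $Z^{(0)}$ agree on $\alpha_0$ and $\alpha_1$.

The other edges need no computation. The form $\varepsilon$ is nondegenerate on the plane $\Pi_n\subset V_{\Gamma_n}$ spanned by $\alpha_n,\alpha_{n+1}$. So for each other edge $\beta$ there is a unique vector $\beta_n\in\beta+\Pi_n$ orthogonal to $\Pi_n$. The map $\mu$ preserves $\varepsilon$, takes $\Pi_{n+1}$ onto $\Pi_n$, and takes $\beta$ into $\beta+\Pi_n$. Hence $\mu\beta_{n+1}=\beta_n$. Since $Z^{(n)}(\beta_n)$ commutes with $X_n$, formula (7) gives
$$Z^{(n+1)}(\beta_{n+1})=Z^{(n)}(\beta_n).$$
As $\beta_5=\beta_0$, the systems $Z^{(5)}$ and $Z^{(0)}$ agree on a basis of $V_{\Gamma_0}$, and so they coincide.

Thus $K(\Gamma,\Gamma')$ is well defined for any two triangulations. A mapping class $\theta$ relabels the edges and gives an isomorphism $\theta_*:\mathcal T^\hbar(\Gamma)\to\mathcal T^\hbar(\theta\Gamma)$ which commutes with flips. By path independence, $\theta\mapsto K(\Gamma,\theta\Gamma)\theta_*$ is a group action. This includes the symmetries of the graphs.

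*Construction of the representations.* The $P_\gamma$ form a basis of $\ker\varepsilon$, and $\varepsilon$ is nondegenerate on any complement. The Stone–von Neumann theorem therefore gives a unique irreducible system with $Z(P_\gamma)=l_\gamma$. It acts in $L^2(\mathbb R^{3g-3+s})$.

Flips preserve the operators $Z(P_\gamma)$, by (7) and $\mu P_\gamma=P_\gamma$. So if $\theta$ preserves $l$, then $\pi_l\circ\theta$ is irreducible with the same values $l_\gamma$, and hence equivalent to $\pi_l$. This gives a unitary operator satisfying (9), unique up to a phase by Schur's lemma. The uniqueness makes $T^\hbar_l(\theta_1)T^\hbar_l(\theta_2)$ proportional to $T^\hbar_l(\theta_1\theta_2)$.

*Proof of the duality.* If $Z$ is a Weyl system for $\hbar$, then $Z/\hbar$ is one for $1/\hbar$. By the second formula in (3), this substitution commutes with (8). It clearly commutes with relabelling, and it divides $l$ by $\hbar$. The equivalence of the representations follows from the uniqueness in (9). ∎

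## 6. Applications and remarks.

**1.** *Faddeev's identity.* The addition formula also proves the usual form of the pentagon identity, with its exact constant. If $[X,Y]=ih$, then
$$\Phi(X)\Phi(Y)=\Phi(Y)\Phi(X+Y)\Phi(X).\tag{11}$$

We may assume that the pair is irreducible. Conjugation by $\Phi(A)$ acts additively on forms and fixes $Q[\pm A]$. By (2) and (10), it sends $Q[B]$ to $Q[B]+Q[B+A]$ if $[A,B]=ih$, and it sends $Q[B]+Q[B+A]$ to $Q[B]$ if $[A,B]=-ih$.

Conjugating successively by $\Phi(X)$, $\Phi(X+Y)$ and $\Phi(Y)$, we get
$$Q[Y]\mapsto Q[Y]+Q[X+Y]\mapsto Q[Y]+Q[X+2Y]+Q[X+Y]\mapsto Q[Y]+Q[X+Y],$$
$$Q[-X]\mapsto Q[-X]\mapsto Q[-X]+Q[Y]\mapsto Q[-X]+Q[Y-X]+Q[Y].$$
Conjugating by $\Phi(Y)$ and then by $\Phi(X)$ gives the same two results. So the two sides of (11) act in the same way on $X$ and $Y$, and differ by a scalar.

This scalar is the same for the unitarily equivalent pair $(X-t,Y-t)$. As $t\to+\infty$ all five factors tend strongly to $1$, so the scalar is $1$.

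**2.** *Why one argument covers all $\hbar$.* The operator $e^Y$ shifts the argument by $-ih$, and for $\hbar\ge1$ this shift reaches the singularity of $\phi$ at $-i(\pi+h/2)$. The form $Q[Y]$ involves only half of the shift, which never reaches it. The form also determines $Y$ by itself. So the second family of exponentials $e^{X/\hbar},e^{Y/\hbar}$, and with it the distinction between rational and irrational $\hbar$, plays no part in the proof.
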